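\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Nb}{\mathbb{N}}
\newcommand{\e}{\varepsilon}
\newcommand{\Int}{\mathrm{Int}}

\begin{document}

\title[Interpolation on general measure spaces]{Lorentz--Shimogaki and Arazy--Cwikel theorems on general measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the interpolation spaces for the couple $(L_p,L_q)$, $0\le p<q\le\infty$, over an arbitrary $\sigma$-finite measure space. We deduce that the Arazy--Cwikel identity $\Int(L_p,L_q)=\Int(L_s,L_q)\cap\Int(L_p,L_r)$, where $0\le s<p<q<r\le\infty$, holds over all such spaces if and only if $p\ge1$ or $q\le1$.
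\end{abstract}

\maketitle

\section{Introduction}

For exponents at least $1$, the interpolation spaces between $L_p$-spaces can be described through decreasing rearrangements alone. This is the content of the theorems of Calder\'on and Mityagin \cite{Cal66,Mit65}, Lorentz and Shimogaki \cite{LS71} and Sparr \cite{Spa78}. Arazy and Cwikel \cite{AC84} proved that the classes of interpolation spaces satisfy
\begin{equation}\label{AC}
\Int(L_p,L_q)=\Int(L_s,L_q)\cap\Int(L_p,L_r)
\end{equation}
for Banach spaces, with $s=1$ and $r=\infty$, over every measure space.

Below the exponent $1$, the available results depend on the measure space. Early ones are in \cite{Spa78,Cwi81}; see also \cite{Cad21}. Cadilhac, Sukochev and Zanin \cite{CSZ} took as left endpoint the space $L_0$ of functions with support of finite measure. For Lebesgue measure on an interval they proved \eqref{AC} for all $0\le s<p<q<r\le\infty$, and they characterized $\Int(L_p,L_\infty)$ and $\Int(L_0,L_q)$ by head and tail majorization. Astashkin, Cwikel and Nilsson \cite{ACN} proved \eqref{AC} in the same range for the counting measure, and described the orbits in that case. Astashkin and Nilsson \cite{AN} obtained an abstract form of \eqref{AC} for uniformly $K$-monotone spaces. It applies to all interpolation spaces when the couples involved have the uniform Calder\'on--Mityagin property.

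These results do not cover general measure spaces, not even those with atoms of unequal masses, which correspond to weighted sequence spaces. On such spaces rearrangements no longer suffice (see Remark \ref{rem:head}, and the remark on symmetry in the preliminaries of \cite{CSZ}). In this paper we treat all exponents and all $\sigma$-finite measure spaces.

\smallskip

Throughout, {\bf $(\Omega,m)$ is an arbitrary $\sigma$-finite measure space}. By Maharam's theorem it is a countable union of atoms and of homogeneous non-atomic parts $\Omega_\kappa$, indexed by infinite cardinals. The {\bf size} $w(x)$ of a point $x$ is the mass of the atom containing $x$, or a symbol $\e_\kappa$ if $x\in\Omega_\kappa$. Let $W$ consist of the positive reals and these symbols. We treat the symbols as infinitesimals: $\e_\kappa<\e_{\kappa'}<t$ and $t\e_\kappa=\e_\kappa$ for $\kappa>\kappa'$ and $t>0$. If $w,w'\in W$ are not both real, we set $w'/w=0$ when $w'\le w$, and $w'/w=\infty$ otherwise.

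For $\lambda>0$ and $R\in[0,\infty]$ put
\begin{gather*}
d_t(\lambda,R)=\begin{cases}\max\{\lambda^t,\lambda R^{1/t-1}\},&0<t<1,\\ \lambda^t,&1\le t<\infty,\end{cases}\\
d_0(\lambda,R)=\begin{cases}1,&R\le1,\\ \infty,&R>1,\end{cases}\qquad
d_\infty(\lambda,R)=\begin{cases}0,&\lambda\le1,\\ \infty,&\lambda>1,\end{cases}
\end{gather*}
and $d_{p,q}=\max\{d_p,d_q\}$. Let $\Psi_{p,q}$ be the set of $\psi:W\times(0,\infty)\to[0,\infty]$ such that
$$\psi(w',\lambda v)\le d_{p,q}(\lambda,w'/w)\,\psi(w,v)\quad\text{whenever }d_{p,q}(\lambda,w'/w)<\infty.$$
We set $\psi(w,0)=0$ and $\mu(\infty,f)=\inf\{\tau>0:m\{|f|>\tau\}<\infty\}$. For $N\ge1$ we define {\bf modular majorization} by
$$g\prec^N_{p,q}f\iff\forall\psi\in\Psi_{p,q},\ \int_{\{|g|>N\mu(\infty,f)\}}\psi\Big(\frac wN,\frac{|g|}N\Big)dm\le N\int_\Omega\psi(w,|f|)\,dm.$$
If $q<\infty$ and $f\in L_p+L_q$, then $\mu(\infty,f)=0$. On $(0,\infty)$ the size is constant, and the functions $(v^p-\tau)_+$ and $\min\{v^q,\tau\}$ are the ones that test head and tail majorization. Our first result is the following.

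\begin{thm}\label{thm:description}
Let $0\le p<q\le\infty$.
\begin{enumerate}[{\rm (a)}]
\item Let $f\in L_p+L_q$ and let $g$ be measurable. There is an operator $T$ bounded on $(L_p,L_q)$ with $Tf=g$ if and only if $g\prec^N_{p,q}f$ for some $N$. Each of $N$ and the norm of $T$ can be bounded in terms of $p$, $q$ and the other.
\item A quasi-Banach function space $E$ with $L_p\cap L_q\subset E\subset L_p+L_q$ belongs to $\Int(L_p,L_q)$ if and only if, for every $N$,
$$f\in E\ \text{and}\ g\prec^N_{p,q}f\ \Rightarrow\ g\in E.$$
When $p>0$, it then follows that $\|g\|_E\le c_{N,E}\|f\|_E$.
\end{enumerate}
\end{thm}

In view of \cite{AC84,CSZ,ACN}, one would expect \eqref{AC} to hold for all exponents on every measure space. This is false, and we find the exact range in which it is true.

\begin{thm}\label{thm:AC}
Let $0\le s<p<q<r\le\infty$.
\begin{enumerate}[{\rm (a)}]
\item If $p\ge1$ or $q\le1$, then \eqref{AC} holds for every $\Omega$.
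\item If $p<1<q$, then \eqref{AC} fails for $\Omega=\Nb$ with $m(\{n\})=n$.
\item Let $p<1<q$ and $\gamma=\frac1p+\frac{1/p-1}{r-1}$, so that $\gamma=\frac1p$ if $r=\infty$. Then \eqref{AC} holds provided that
\begin{equation}\label{Gamma}
\exists\,\delta>0:\quad\sup_j\sum_{i:\ m(i)\le\delta m(j)}\Big(\frac{m(i)}{m(j)}\Big)^\gamma<\infty,
\end{equation}
where $i$ and $j$ range over the atoms of $\Omega$. If the masses of the atoms are bounded away from $0$, then \eqref{Gamma} is also necessary.
\end{enumerate}
\end{thm}

For instance, if $m(\{n\})=n$, the Hilbert space $\{f:\sum n^2|f_n|^2<\infty\}$ is an interpolation space for $(L_0,L_2)$ and for $(L_{1/2},L_\infty)$, but not for $(L_{1/2},L_2)$. Condition \eqref{Gamma} is trivially satisfied by non-atomic measures and by the counting measure, so the identities of \cite{CSZ,ACN} are special cases of Theorem \ref{thm:AC}. For $p<1<q$, Theorem \ref{thm:factor} shows on every $\Omega$ that \eqref{Gamma} is equivalent to a quantitative form of \eqref{AC}. We do not characterize the bare equality \eqref{AC} in this range when $\Omega$ has arbitrarily small atoms.

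The constructions of \cite{CSZ} rest on partition lemmas for decreasing functions. We replace them by an allocation problem, in which each piece of $g$ is shared out among the pieces of $f$. Linear programming duality turns modular majorization into a fractional solution of this problem. For $p<1$ such a solution need not give a bounded operator, and we round it by an argument that Lenstra, Shmoys and Tardos \cite{LST} devised for scheduling. The term $\lambda R^{1/t-1}$ in $d_t$ reflects the fact that operators on $\ell_t$, $t<1$, extend to $\ell_1$, which is central in \cite{ACN}.

Section \ref{sec:nec} proves the modular inequalities, and Section \ref{sec:constr} constructs the operators. Theorems \ref{thm:description} and \ref{thm:AC} are proved in Sections \ref{sec:int} and \ref{sec:AC}.

\section*{Preliminaries}

\subsection*{Interpolation spaces}

Functions are real or complex and finite almost everywhere. We put $\|f\|_0=m\{f\ne0\}$ and $L_0=\{f:\|f\|_0<\infty\}$. When $t=0$, the expression $\|f\|_t^t$ means $\|f\|_0$, and $|f|^t$ means $\chi_{\{f\ne0\}}$. A linear operator $T$ on $L_p+L_q$ is \emph{bounded on $(L_p,L_q)$} if $\|Tx\|_t\le C\|x\|_t$ for $t\in\{p,q\}$ and $x\in L_t$. The least such $C$ is $\|T\|_{p,q}$. Multiplication by a bounded function is such an operator.

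A \emph{quasi-Banach function space} is a quasi-Banach space $E$ of measurable functions in which $|g|\le|f|$ and $f\in E$ imply $g\in E$ and $\|g\|_E\le\|f\|_E$. It belongs to $\Int(L_p,L_q)$ if $L_p\cap L_q\subset E\subset L_p+L_q$ and every operator bounded on $(L_p,L_q)$ is bounded on $E$. For $p>0$, the closed graph theorem then gives a constant $c_E$ such that
\begin{equation}\label{intconst}
\|T\|_{E\to E}\le c_E\|T\|_{p,q}
\end{equation}
for all $T$; see \cite[Section 2.1]{ACN}. If $f\in L_p+L_q$ and $\tau>\mu(\infty,f)$, then $f\chi_{\{|f|>\tau\}}\in L_p$ and $f\chi_{\{|f|\le\tau\}}\in L_q$.

\subsection*{Cells and step functions}

We use Maharam's theorem \cite{Mah42} in the following form. Up to a null set, $\Omega$ is a countable disjoint union of atoms and of sets $\Omega_\kappa$ with distinct infinite cardinals $\kappa$. Every subset of $\Omega_\kappa$ of finite positive measure has, after normalization, the measure algebra of $\{0,1\}^\kappa$ with its usual product measure.

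A \emph{cell} is an atom, or a subset of some $\Omega_\kappa$ of finite positive measure. A cell $i$ has measure $m_i$, size $w_i$ and indicator $\chi_i$. A \emph{step function} is a function $f=\sum_{i\in I}f_i\chi_i$, where $I$ is a countable family of disjoint cells and $f_i>0$. For every measurable $f$ there is a step function $f'$ with $f'\le|f|\le2f'$.

\begin{lem}\label{lem:cont}
Let $T$ be bounded on $(L_p,L_q)$.
\begin{enumerate}[{\rm (i)}]
\item If $E\subset L_p+L_q$ is a quasi-Banach function space and $T(E)\subset E$, then $T$ is bounded on $E$.
\item Let $f$ be a step function in $L_p$, or in $L_p+L_q$ with $q<\infty$. Then $|Tf|\le\sum_if_i|T\chi_i|$.
\end{enumerate}
\end{lem}
\begin{proof}
If $\|x_n\|_p\to0$ and $\|y_n\|_q\to0$, then $T(x_n+y_n)\to0$ in measure. The tails of the series $\sum f_i\chi_i$ have this form, which gives (ii).

For (i), let $f_n\to0$ and $Tf_n\to g$ in $E$. Along a subsequence, $F=\sum n(|f_n|+|Tf_n-g|)$ converges in $E$. Then $Tf_n\to g$ almost everywhere and $|f_n|\le F/n$. If $\tau_n\to\infty$ slowly enough, then $\|f_n\chi_{\{F>\tau_n\}}\|_p\to0$ and $\|f_n\chi_{\{F\le\tau_n\}}\|_q\to0$. Hence $g=0$, and the closed graph theorem applies.
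\end{proof}

Write $d=d_{p,q}$. We have $d(1,w/w)=1$, and
\begin{equation}\label{submult}
d(\lambda\lambda',w''/w)\le d(\lambda,w'/w)\,d(\lambda',w''/w')
\end{equation}
whenever the right-hand side is finite. Indeed, if $p\ge1$, then $d$ does not depend on its second variable. If $p<1$, both quotients on the right are finite, so their product is $w''/w$. In either case \eqref{submult} holds for $d_p$ and $d_q$ separately.

Also $d(\lambda,R)\le1$ for $\lambda,R\le1$. So every $\psi\in\Psi_{p,q}$ is nondecreasing in both variables, and $\prec^N_{p,q}$ becomes weaker as $N$ grows.

\section{Modular inequalities for the couple $(L_p,L_q)$}\label{sec:nec}

In this section $0\le p<q\le\infty$, and we prove the necessity part of Theorem \ref{thm:description}(a).

\begin{thm}\label{thm:nec}
For every $C\ge1$ there is $N=N(p,q,C)$ such that $Tf\prec^N_{p,q}f$ whenever $\|T\|_{p,q}\le C$ and $f\in L_p+L_q$.
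\end{thm}

The Banach case is classical. We recall the argument.

\begin{lem}\label{lem:banach}
Theorem \ref{thm:nec} holds for $p\ge1$.
\end{lem}
\begin{proof}
Here $\psi\in\Psi_{p,q}$ depends only on $v$. Let $g=Tf$.

Suppose that $q<\infty$. We may assume that $\psi$ is finite, since otherwise it is identically infinite. Let $\psi_\tau(v)=\min\{(v/\tau)^p,(v/\tau)^q\}$. Splitting $f$ at height $\tau$ and using $\psi_\tau(u+v)\le2^q(\psi_\tau(u)+\psi_\tau(v))$, we get
$$\int\psi_\tau(|g|)\le(2C)^q\int\psi_\tau(|f|).$$
The same inequality holds for $v^p$ and $v^q$. Now $\psi(v)=v^ph(v^{q-p})$, where $h$ is nondecreasing and $h(x)/x$ is nonincreasing. Such an $h$ is within a factor $2$ of a concave function, which has the form $\alpha+\beta x+\int\min\{1,x/\sigma\}\,d\nu(\sigma)$ with $\alpha,\beta,\nu\ge0$; see \cite[Section 5.4]{BL76}. Thus $\psi$ is within a factor $2$ of a positive combination of $v^p$, $v^q$ and the $\psi_\tau$. Hence $\int\psi(|g|)\le2(2C)^q\int\psi(|f|)$.

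If $q=\infty$, then $h(v)=\psi(v)/v^p$ is nondecreasing. Let $H$ be one of the half-lines $\{h>\sigma\}$. Where $|g|/2C\in H$, we have $|g|\le2|T(f\chi_{\{|f|\in H\}})|$. So
$$\int_{\{|g|/2C\in H\}}(|g|/2C)^p\le\int_{\{|f|\in H\}}|f|^p.$$
Integration in $\sigma$ gives $\int\psi(|g|/2C)\le\int\psi(|f|)$.
\end{proof}

For $p<1$, an operator cannot send a non-atomic cell to a cell of larger size. This is essentially known: for atomic targets it goes back to Day \cite{Day40}, and for the dependence on $\kappa$ see Popov \cite{Pop84}.

\begin{lem}\label{lem:vanish}
Let $p<1$ and let $T$ be bounded on $(L_p,L_q)$. If $i,j$ are cells with $w_j/w_i=\infty$, then $T\chi_i=0$ on $j$.
\end{lem}
\begin{proof}
Take $t=p$ if $p>0$, and $0<t<\min\{1,q\}$ if $p=0$. Then $\|T\chi_A\|_t^t\le Cm(A)$ for some $C$ and all $A$ of finite measure; for $p=0$ this follows from H\"older's inequality. By the $t$-triangle inequality, $Sh=\chi_jTh$ satisfies $\|Sh\|_t^t\le C\|h\|_t^t$ for all simple $h$.

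We have $i\subset\Omega_\kappa$ for some $\kappa$, and either $j$ is an atom or $j\subset\Omega_{\kappa'}$ with $\kappa'<\kappa$. Normalize the measure so that $m_i=1$, and let $\e=2^{-k}$. There are $\kappa$ independent subsets $A$ of $i$ of measure $\e$. Given $\eta>0$, infinitely many of the vectors $S\chi_A$ lie within $\eta$ of each other for the metric $\|x-y\|_t^t$. Indeed, if $j$ is an atom they form a bounded family in a one-dimensional space. Otherwise $L_t(j)$ has a dense subset of cardinality $\kappa'<\kappa$.

Choose $n$ of these sets $A_1,\dots,A_n$, and put $h=(n\e)^{-1}\sum_l\chi_{A_l}$. Then $\|\chi_i-h\|_t\le\|\chi_i-h\|_2\le(n\e)^{-1/2}$, so
\begin{align*}
\|S\chi_i\|_t^t&\le\|S(\chi_i-h)\|_t^t+\|Sh-\e^{-1}S\chi_{A_1}\|_t^t+\|\e^{-1}S\chi_{A_1}\|_t^t\\
&\le C(n\e)^{-t/2}+n(n\e)^{-t}\eta+C\e^{1-t}.
\end{align*}
Let $\eta\to0$, then $n\to\infty$, then $\e\to0$.
\end{proof}

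\begin{proof}[Proof of Theorem \ref{thm:nec}]
By Lemma \ref{lem:banach} we may assume that $p<1$. Replace $|f|$ by a smaller step function and $|Tf|$ by a larger one, each within a factor $2$, and compose $T$ with the corresponding multiplication operators. Since every $\psi$ is monotone, we may thus assume, with $4C$ in place of $C$, that $f=\sum_If_i\chi_i$ and $g=Tf=\sum_Jg_j\chi_j$ are step functions.

Fix $\psi\in\Psi_{p,q}$, and consider only those $j$ for which $g_j>2C\mu(\infty,f)$. Set
$$\varphi_i=\psi(w_i,f_i),\quad\psi_j=\psi\Big(\frac{w_j}{2C},\frac{g_j}{2C}\Big),\quad\lambda_{ij}=\frac{g_j}{2Cf_i},\quad R_{ij}=\frac{w_j}{2Cw_i},$$
and $d_t^{ij}=d_t(\lambda_{ij},R_{ij})$. We may assume that $\Phi=\sum\varphi_im_i<\infty$. We show that $\sum\psi_jm_j\le5C\Phi$, so that $N=5C$ works.

{\it Step 1: a pointwise estimate.} Let $u_i=|T\chi_i|/C$. For $t\in\{p,q\}$ with $t<1$ we have $\int u_i^t\le Cm_i$, and even $\int u_i^t\le m_i$ if $t>0$. Say that $i$ \emph{meets} $j$ if $u_i$ does not vanish on $j$. In that case $R_{ij}<\infty$ by Lemma \ref{lem:vanish}, so either $R_{ij}=0$ or both cells are atoms. If $p=0$, then moreover $R_{ij}\le1$, because $\|T\chi_i\|_0\le Cm_i$. Therefore, if $i$ meets $j$,
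\begin{equation}\label{meets}
\psi_j\le\max\{d_p^{ij},d_q^{ij}\}\,\varphi_i<\infty,\quad\text{unless $q=\infty$ and $\lambda_{ij}>1$.}
\end{equation}
We claim that if $i$ meets $j$, and $\psi_j\le d_t^{ij}\varphi_i$ for some $t\in\{p,q\}$ with $t<1$, then
\begin{equation}\label{pointwise}
\psi_j\min\{1,u_i/\lambda_{ij}\}\le\varphi_iu_i^t\quad\text{on }j.
\end{equation}
This is clear for $t=0$. For $t>0$, drop the indices. We have $\lambda^t\min\{1,u/\lambda\}\le u^t$. If $R\ne0$, both cells are atoms and $u^tm_j\le m_i$. So $R\le u^{-t}$ and $uR^{1/t-1}\le u^t$. These two inequalities give \eqref{pointwise}.

Note that $u_i/\lambda_{ij}=2f_i|T\chi_i|/g_j$. So for any $A\subset I$, on the cell $j$,
\begin{equation}\label{cover}
\sum_{i\in A}f_i|T\chi_i|\ge\frac{g_j}2\quad\Rightarrow\quad\sum_{i\in A}\min\{1,u_i/\lambda_{ij}\}\ge1.
\end{equation}

{\it Step 2: the case $q<1$.} By Lemma \ref{lem:cont}(ii), \eqref{cover} applies with $A=I$. Then \eqref{meets} and \eqref{pointwise} give $\psi_j\le\sum_i\varphi_i(u_i^p+u_i^q)$ on $j$. Integrating, we get $\sum\psi_jm_j\le2C\Phi$.

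{\it Step 3: the case $q=\infty$.} Let $A=\{i:\lambda_{ij}\le1\}$. The part of $f$ outside the cells of $A$ is at most $g_j/2C$, so its image is at most $g_j/2$ in modulus. The remaining part is in $L_p$, since $g_j/2C>\mu(\infty,f)$. By Lemma \ref{lem:cont}(ii), \eqref{cover} applies to $A$. As $d_\infty^{ij}=0$ for $i\in A$, we get $\psi_j\le\sum_i\varphi_iu_i^p$ on $j$. Hence $\sum\psi_jm_j\le C\Phi$.

{\it Step 4: the case $1\le q<\infty$.} For $k\in\Zb$ let $F_k$ be the sum of the $f_i\chi_i$ over those $i$ with $\varphi_i\ge2^kf_i^q$. Every $j$ is met by some $i$, so $\psi_j<\infty$. If $\psi_j>0$, choose $k$ such that
$$2^k\le\psi_j\,(g_j/2C)^{-q}<2^{k+1},$$
and let $A=\{i:\varphi_i<2^kf_i^q\}$. For $i\in A$ we have $\psi_j>d_q^{ij}\varphi_i$. So by \eqref{meets}, $\psi_j\le d_p^{ij}\varphi_i$ for every $i\in A$ that meets $j$. At almost every point of $j$, either \eqref{cover} applies to $A$, or $|TF_k|\ge g_j/2$. In both cases
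$$\psi_j\le\sum_i\varphi_iu_i^p+\sum_{l\in\Zb}2^{l+1}|TF_l/C|^q.$$
Integrating, we obtain
$$\sum_j\psi_jm_j\le C\Phi+\sum_if_i^qm_i\sum_{l:\ 2^lf_i^q\le\varphi_i}2^{l+1}\le(C+4)\Phi.\qedhere$$
\end{proof}

Since $v^t\in\Psi_{p,q}$ for $p<t<q$, we recover the following known fact.

\begin{cor}\label{cor:Lt}
If $p<t<q$, an operator $T$ bounded on $(L_p,L_q)$ is bounded on $L_t$, with a bound depending only on $p,q,t$ and $\|T\|_{p,q}$.
\end{cor}

\section{Construction of operators on $(L_p,L_q)$}\label{sec:constr}

We now go from modular majorization to operators. The first two lemmas are combinatorial and do not involve the measure space.

\subsection{Allocation lemmas}

Let $I,J$ be countable sets, regarded as disjoint. Let $c=(c_{ij})_{i\in I,j\in J}$ be a matrix with entries in $(0,\infty]$ such that
\begin{equation}\label{summable}
\sum_i1/c_{ij}<\infty,\quad j\in J.
\end{equation}
A \emph{plan of load $N$} for $c$ is a nonnegative matrix $\pi$ such that
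$$\sum_i\pi_{ij}=1\quad(j\in J),\qquad\sum_j\pi_{ij}c_{ij}\le N\quad(i\in I),$$
with the convention $0\cdot\infty=0$. Its \emph{edges} are the pairs $(i,j)$ with $\pi_{ij}>0$. On edges, $c_{ij}<\infty$. Since $\pi_{ij}\le N/c_{ij}$, condition \eqref{summable} and dominated convergence show that the plans of load $N$ form a compact convex set for pointwise convergence.

\begin{lem}\label{lem:dual}
Suppose that for every nonnegative family $(y_i)$,
\begin{equation}\label{dual}
\sum_j\inf_{i:\ c_{ij}<\infty}y_ic_{ij}\le N\sum_iy_i.
\end{equation}
Then there is a plan of load $N$.
\end{lem}
\begin{proof}
Fix a finite set $J_0\subset J$ and $\e>0$. Choose a finite set $I_0\subset I$ with $\sum_{i\notin I_0}\sum_{j\in J_0}1/c_{ij}<\e$. Consider the nonnegative matrices $\pi$ supported on the pairs of $I_0\times J_0$ with $c_{ij}<\infty$, and satisfying $\sum_i\pi_{ij}\le1$ and $\sum_j\pi_{ij}c_{ij}\le N$. By linear programming duality, the maximum of $\sum\pi_{ij}$ over these matrices equals
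$$\sum_{j\in J_0}z_j+N\sum_{i\in I_0}y_i$$
for some $y_i,z_j\ge0$ with $z_j+y_ic_{ij}\ge1$ on those pairs.

Put $y_i=\sum_{j\in J_0}1/c_{ij}$ for $i\notin I_0$. Then \eqref{dual} gives $\sum_{J_0}(1-z_j)\le N\sum_{I_0}y_i+N\e$. So the maximum is at least $|J_0|-N\e$, and a maximizer has $\sum_i\pi_{ij}\ge1-N\e$ for every $j\in J_0$. Let $J_0\uparrow J$ and $\e\to0$, and pass to a pointwise convergent subsequence. By \eqref{summable} and Fatou's lemma, the limit is a plan of load $N$.
\end{proof}

The next lemma adapts the rounding argument of \cite{LST}.

\begin{lem}\label{lem:round}
Given a plan of load $N$, there is a plan $\pi$ of load $2N$, with no new edges, such that for each $i$ at most one $j$ satisfies $0<\pi_{ij}<1$.
\end{lem}
\begin{proof}
By the Krein--Milman theorem, the set of plans of load $N$ with no new edges has an extreme point $\pi$. Any $n$ edges of $\pi$ have at least $n$ endpoints in $I\cup J$. Otherwise the equations $\sum_i\eta_{ij}=0$ and $\sum_j\eta_{ij}c_{ij}=0$ would have a nonzero solution $\eta$ supported on these edges, and $\pi\pm\e\eta$ would be such plans for small $\e$. Hall's marriage theorem holds for arbitrary families of finite sets \cite{Hal48}. So we can assign to each edge one of its endpoints, injectively.

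Fix $j$. If an edge is assigned to $j$ and has weight at least $\frac12$, give it weight $1$ and delete the other edges at $j$. Otherwise delete the edge assigned to $j$, if there is one, and rescale the remaining weights at $j$ to have sum $1$. No weight is more than doubled. An edge whose new weight lies in $(0,1)$ was assigned to its endpoint in $I$, and this proves the lemma.
\end{proof}

\subsection{Construction of operators}

Let $f=\sum_If_i\chi_i$ and $g=\sum_Jg_j\chi_j$ be step functions such that
\begin{equation}\label{admissible}
f\in L_p+L_q\quad\text{and}\quad g_j>\mu(\infty,f)\text{ for all }j.
\end{equation}
An \emph{$N$-plan from $f$ to $g$ for $(p,q)$} is a plan of load $N$ for the matrix
$$c_{ij}=\frac{m_j}{m_i}\,d_{p,q}\Big(\frac{g_j}{f_i},\frac{w_j}{Nw_i}\Big).$$
It is also an $N'$-plan for every $N'\ge N$. Condition \eqref{summable} follows from \eqref{admissible}. Indeed, $m_j/c_{ij}\le m_i(f_i/g_j)^p$ for all $i$. For $f_i<g_j$ we also have $m_j/c_{ij}\le m_i(f_i/g_j)^q$, where the right-hand side is $0$ if $q=\infty$.

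\begin{lem}\label{lem:plan}
Let $f\in L_p+L_q$ and $g\prec^N_{p,q}f$. Assume that $|g|>4N\mu(\infty,f)$ on the support of $g$. Then there are step functions $f',g'$ satisfying \eqref{admissible}, with
$$|f|\le f'\le2|f|,\qquad g'\le|g|/N\le2g',$$
and an $N$-plan from $f'$ to $g'$ for $(p,q)$.
\end{lem}
\begin{proof}
Take any step functions satisfying these inequalities. Then $g'_j>2\mu(\infty,f)\ge\mu(\infty,f')$. By monotonicity, $\int\psi(w/N,g')\le N\int\psi(w,f')$ for all $\psi\in\Psi_{p,q}$. Given $y_i\ge0$, let
$$\psi(w,v)=\inf_i\frac{y_i}{m_i}\,d_{p,q}\Big(\frac v{f'_i},\frac w{w_i}\Big),$$
where the infimum is over those $i$ for which the last factor is finite. By \eqref{submult}, $\psi\in\Psi_{p,q}$. Moreover $\psi(w_i,f'_i)\le y_i/m_i$. So \eqref{dual} holds, and Lemma \ref{lem:dual} applies.
\end{proof}

\begin{prop}\label{prop:operator}
Let $f,g$ be step functions satisfying \eqref{admissible}. If there is an $N$-plan from $f$ to $g$ for $(p,q)$, then $g=Tf$ for an operator $T$ with $\|T\|_{p,q}\le C(p,q,N)$.
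\end{prop}
\begin{proof}
If $p<1$, we first modify the plan $\pi$. Split each non-atomic cell $j\in J$ into cells of measures $\pi_{ij}m_j$, and join each of these to the corresponding $i$ with weight $1$. The load is unchanged. Then apply Lemma \ref{lem:round}, and rename $2N$ as $N$. Now each $i$ has at most one edge of weight less than $1$. For such an edge, $j$ is an atom. Hence $i$ is an atom too, because $c_{ij}<\infty$.

For each edge we define a positive operator $P_{ij}$ from functions on $i$ to functions on $j$, with $P_{ij}\chi_i=\chi_j$. If $p\ge1$ or $i$ is an atom, let $P_{ij}x$ be the mean value of $x$ on $i$, times $\chi_j$. Otherwise $w_j/w_i<\infty$, so $i\subset\Omega_\kappa$ and $j\subset\Omega_{\kappa'}$ with $\kappa\le\kappa'$. We then let $P_{ij}$ be induced by Maharam's isomorphisms and a coordinate projection $\{0,1\}^{\kappa'}\to\{0,1\}^\kappa$. In all cases $P_{ij}$ is contractive on $L_\infty$, and
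$$\|P_{ij}x\|_t^t\le\frac{m_j}{m_i}\|x\chi_i\|_t^t,\quad p\le t<\infty.$$
With $\lambda_{ij}=g_j/f_i$, put
$$Tx=\sum_{i,j}\pi_{ij}\lambda_{ij}P_{ij}(x\chi_i).$$
Clearly $Tf=g$. We estimate $T$ on $L_t$ for $t\in\{p,q\}$. For $t>0$, the estimates also apply to the series of absolute values, and so prove its convergence.

If $t=\infty$, then $\lambda_{ij}\le1$ on edges, and $T$ is a contraction. If $1\le t<\infty$, Jensen's inequality gives
$$\|Tx\|_t^t\le\sum_{i,j}\pi_{ij}\lambda_{ij}^t\frac{m_j}{m_i}\|x\chi_i\|_t^t\le N\|x\|_t^t.$$
If $0\le t<1$, then
$$\|Tx\|_t^t\le\sum_i\|x\chi_i\|_t^t\sum_{j:\ \pi_{ij}>0}(\pi_{ij}\lambda_{ij})^t\frac{m_j}{m_i}.$$
The edges of weight $1$ contribute at most $N$ to the inner sum. The remaining edge, if there is one, also contributes at most $N$. For $t=0$ this is because $c_{ij}<\infty$ forces $m_j\le Nm_i$. For $t>0$ it is because
$$N\ge\pi_{ij}c_{ij}\ge\pi_{ij}\lambda_{ij}(m_j/m_i)^{1/t}N^{1-1/t}.$$
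Thus $\|Tx\|_t^t\le2N\|x\|_t^t$.

Finally, let $p=0$ and $x\in L_0$. Only finitely many terms of the series are nonzero on a given cell $j$. Indeed, if $j$ has several edges, they come from atoms of mass at least $m_j/N$, and only finitely many of these lie in the support of $x$.
\end{proof}

\section{Interpolation spaces for the couple $(L_p,L_q)$}\label{sec:int}

The two preceding sections combine to give the description announced in the introduction.

\begin{proof}[Proof of Theorem \ref{thm:description}]
Necessity in (a) is Theorem \ref{thm:nec}. Conversely, let $g\prec^N_{p,q}f$ and $\tau=\mu(\infty,f)$. Write $g=g_0+g_1$ with $g_1=g\chi_{\{|g|\le4N\tau\}}$. Lemma \ref{lem:plan} and Proposition \ref{prop:operator}, together with two multiplication operators, give $T_0$ with $T_0f=g_0$ and $\|T_0\|_{p,q}\le C(p,q,N)$.

If $g_1\ne0$, then $\tau>0$ and $q=\infty$. The functional $x\mapsto\mu(\infty,x)$ is a seminorm on $L_p+L_\infty$ that vanishes on $L_p$. By the Hahn--Banach theorem there is a linear form $\ell$ with $|\ell(x)|\le\mu(\infty,x)$ and $\ell(f)=\tau$. The operator $T_1x=\ell(x)g_1/\tau$ vanishes on $L_p$, has norm at most $4N$ on $L_\infty$, and maps $f$ to $g_1$. Take $T=T_0+T_1$.

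Assertion (b) follows from (a), Lemma \ref{lem:cont}(i) and \eqref{intconst}.
\end{proof}

\begin{rem}\label{rem:head}
The dependence of $\psi$ on the size cannot be dropped. Let $0<p<1$, let $j$ be an atom, and let $\Delta$ be a set of $n$ atoms of total mass at most $m_j$. Put $f=\sum_{i\in\Delta}m_i^{-1/p}\chi_i$ and $g=(n/m_j)^{1/p}\chi_j$. Then $g^p$ is head majorized by $f^p$. However, $|T\chi_i|\le\|T\|_{L_p\to L_p}(m_i/m_j)^{1/p}$ on $j$. So $Tf=g$ forces $\|T\|_{L_p\to L_p}\ge n^{1/p-1}$.
\end{rem}

\section{The Arazy--Cwikel identity}\label{sec:AC}

In this section $0\le s<p<q<r\le\infty$. We derive Theorem \ref{thm:AC} from the following quantitative statement.

\begin{thm}\label{thm:factor}
The following conditions are equivalent:
\begin{enumerate}[{\rm (i)}]
\item $p\ge1$, or $q\le1$, or $p<1<q$ and \eqref{Gamma} holds;
\item there is $C$ such that, whenever $\|T\|_{p,q}\le1$ and $f\in L_p+L_q$, one can write
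$$Tf=\sum_{k=1}^4V_kU_kf,$$
where $\|U_k\|_{s,q}\le C$, $\|V_k\|_{p,r}\le C$ and $U_kf\in L_p+L_q$.
\end{enumerate}
\end{thm}

\subsection{Factorization}

Both implications involve operators that merge small atoms into a large one. Let $0<p<1$. Let $\Delta=(\Delta_j)$ be a family of disjoint sets of atoms, indexed by distinct atoms $j$. Writing $x_i$ for the value of $x$ on the atom $i$, put
$$V_\Delta x=\sum_j\Big(\sum_{i\in\Delta_j}(m_i/m_j)^{1/p}x_i\Big)\chi_j.$$
For $1<t\le\infty$ let $\gamma_t=\frac1p+\frac{1/p-1}{t-1}$. This is strictly decreasing in $t$, and $\gamma=\gamma_r$.

\begin{lem}\label{lem:merge}
The operator $V_\Delta$ is a contraction on $L_p$. For $1<t\le\infty$,
$$\|V_\Delta\|_{L_t\to L_t}\le\sup_j\Big(\sum_{i\in\Delta_j}(m_i/m_j)^{\gamma_t}\Big)^{1-1/t}.$$
\end{lem}
\begin{proof}
The first claim is the $p$-triangle inequality. For the second, write
$$m_j^{1/t}(V_\Delta x)_j=\sum_{i\in\Delta_j}(m_i/m_j)^{1/p-1/t}\,m_i^{1/t}x_i.$$
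Apply H\"older's inequality, noting that $\gamma_t(1-\frac1t)=\frac1p-\frac1t$, and use the disjointness of the $\Delta_j$.
\end{proof}

\begin{proof}[Proof of {\rm (i)}$\Rightarrow${\rm (ii)} in Theorem \ref{thm:factor}]
By Corollary \ref{cor:Lt}, it is enough to bound $U_k$ on $(L_0,L_q)$ in place of $(L_s,L_q)$, and $V_k$ on $(L_p,L_\infty)$ or on $(L_p,L_r)$. Multiplication operators can be absorbed into $U_k$ and $V_k$. So by Theorem \ref{thm:nec} and Lemma \ref{lem:plan}, we may replace $f$ and $Tf$ by step functions $f$ and $g$ joined by an $N$-plan $\pi$, with $N=N(p,q)$. Put
$$\lambda_{ij}=g_j/f_i,\qquad R_{ij}=w_j/w_i,\qquad c_{ij}=\frac{m_j}{m_i}\,d_{p,q}(\lambda_{ij},R_{ij}).$$
Since $p>0$, dividing $R_{ij}$ by $N$ changes $d_{p,q}$ by a bounded factor. After increasing $N$, we may therefore assume that $\pi$ has load $N$ for this matrix $c$.

Fix $K\ge64N$. If $p<1<q$, require also that $K\ge1/\delta$, with $\delta$ as in \eqref{Gamma}. Divide the edges into four classes:
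\begin{enumerate}[(1)]
\item $\lambda_{ij}\le1$;
\item $\lambda_{ij}>1$ and $R_{ij}\le K$;
\item $\lambda_{ij}>1$, $R_{ij}>K$ and $i$ is non-atomic;
\item $\lambda_{ij}>1$, $R_{ij}>K$ and $i$ is an atom.
\end{enumerate}
Every $j$ receives weight at least $\frac14$ from one class. Keep only the edges of that class at $j$, and rescale. This splits $g$ into four disjointly supported parts, each with a plan of load $4N$ whose edges lie in a single class. We treat each part separately, calling it $g$ again, and write it as $VUf$.

{\it Class 1.} On the edges, $d_{p,\infty}\le d_{p,q}$. So $\pi$ is a $4N$-plan for $(p,\infty)$. Proposition \ref{prop:operator} gives $V$, and $U$ is the identity.

{\it Class 2.} On the edges, $d_{0,q}(\lambda_{ij},R_{ij}/K)\le d_{p,q}(\lambda_{ij},R_{ij})$. So $\pi$ is a $K$-plan for $(0,q)$. Proposition \ref{prop:operator} gives $U$, and $V$ is the identity.

{\it Class 3.} Here $R_{ij}=\infty$, so this class occurs only if $p\ge1$. Since $\sum_j\pi_{ij}m_j\lambda_{ij}^q\le4Nm_i$, we can choose disjoint cells $D_{ij}\subset i$ of measure $\pi_{ij}m_j/4N$. Let $h=\sum g_j\chi_{D_{ij}}$. Giving weight $1$ to the pairs $(i,D_{ij})$ defines a $1$-plan from $f$ to $h$, both for $(0,q)$ and for $(p,q)$. By Proposition \ref{prop:operator}, $h=Uf$ and $h\in L_p+L_q$. Giving weight $\pi_{ij}$ to the pairs $(D_{ij},j)$ defines a $4N$-plan from $h$ to $g$ for $(p,\infty)$. So $g=Vh$.

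{\it Class 4.} All the cells involved are atoms. Lemma \ref{lem:round} gives a plan of load $8N$. On its edges $c_{ij}>K$, so all the weights are less than $1$, and each $i$ has at most one edge. Hence the sets $\Delta_j=\{i:\pi_{ij}>0\}$ are disjoint, and
\begin{equation}\label{class4}
m_i<m_j/K\ \text{ and }\ f_i<g_j\ \text{ for }i\in\Delta_j,\qquad\sum_{i\in\Delta_j}\frac1{c_{ij}}\ge\frac1{8N}.
\end{equation}
Let $\Delta_{j,n}=\{i\in\Delta_j:2^{n-1}<m_i\le2^n\}$ for $n\in\Zb$. Then
\begin{equation}\label{geom}
\sum_{n:\ \Delta_{j,n}\ne\varnothing}2^n\le4m_j/K.
\end{equation}
If $p<1$, then $c_{ij}\ge\lambda_{ij}(m_j/m_i)^{1/p}$, and \eqref{class4} gives
\begin{equation}\label{dominate}
g_j\le8N\sum_{i\in\Delta_j}(m_i/m_j)^{1/p}f_i.
\end{equation}
We distinguish the three alternatives in (i).

{\it The case $p<1<q$.} By \eqref{Gamma} and Lemma \ref{lem:merge}, $V_\Delta$ is bounded on $(L_p,L_r)$. By \eqref{dominate}, $g\le8NV_\Delta f$. Take for $U$ the identity, and for $V$ the operator $V_\Delta$ followed by a multiplication.

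{\it The case $q\le1$.} Choose an atom $k(j,n)$ in each nonempty $\Delta_{j,n}$, and set
$$Ux=\sum_{j,n}\Big(\sum_{i\in\Delta_{j,n}}x_i\Big)\chi_{k(j,n)}.$$
Then $\|Ux\|_t^t\le2\|x\|_t^t$ for $0\le t\le1$. Let $\Delta'_j$ be the set of the atoms $k(j,n)$. By \eqref{geom}, $\sum_{k\in\Delta'_j}(m_k/m_j)^{1/p}\le1$. So $V_{\Delta'}$ is a contraction on $(L_p,L_\infty)$. By \eqref{dominate}, $g\le2^{1/p}\,8N\,V_{\Delta'}Uf$, and a multiplication completes this case.

{\it The case $p\ge1$.} Now \eqref{class4} reads $\sum_{i\in\Delta_j}f_i^qm_i\ge g_j^qm_j/8N$. This sum is finite, because $f\in L_p+L_q$ and $f_i<g_j$. Each $i\in\Delta_{j,n}$ contributes less than $2^ng_j^q$ to it. We can therefore remove from $\Delta_{j,n}$, one after another, finite groups $G$ satisfying
$$2^ng_j^q\le\sigma_G:=\sum_{i\in G}f_i^qm_i<2^{n+1}g_j^q,$$
until the remaining atoms contribute at most $2^ng_j^q$. By \eqref{geom} and the choice of $K$, the groups contained in $\Delta_j$ satisfy $\sum_G\sigma_G\ge g_j^qm_j/16N$. Choose an atom $k(G)$ in each group. Then $g_j^qm_{k(G)}\le\sigma_G<4g_j^qm_{k(G)}$, so
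$$\frac{m_j}{64N}\le M_j:=\sum_{G\subset\Delta_j}m_{k(G)}<\infty.$$
Let $h=\sum_jg_j\sum_{G\subset\Delta_j}\chi_{k(G)}$. Give weight $f_i^qm_i/\sigma_G$ to the pairs $(i,k(G))$ with $i\in G$. The masses in a group differ by a factor of at most $2$, so this is a $2$-plan from $f$ to $h$, both for $(0,q)$ and for $(p,q)$. Giving weight $m_{k(G)}/M_j$ to the pairs $(k(G),j)$ defines a $64N$-plan from $h$ to $g$ for $(p,\infty)$. As in Class 3, $h=Uf\in L_p+L_q$ and $g=Vh$.
\end{proof}

\subsection{The counterexample}

Let $p<1<q$. For $1<a\le q$ put $b=\frac1p-(a-1)(\gamma-\frac1p)$. Then $1<b\le\frac1p$, since $a<r$. Define
$$[f]=\Big(\sum_{i\text{ atom}}|f_i|^am_i^b\Big)^{1/a}.$$

\begin{lem}\label{lem:invariant}
Let $a$ be close enough to $1$; if $s=0$, any $a\in(1,q]$ will do. Let $T$ be bounded on $(L_s,L_q)$ or on $(L_p,L_r)$. Then $[Tf]\le C[f]$ for all $f\in L_p+L_q$, where $C$ depends only on the exponents and on the norm of $T$.
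\end{lem}
\begin{proof}
Let $\psi(w,v)=w^{b-1}v^a$ for real $w$, and $\psi(\e_\kappa,v)=0$. Then $[f]^a=\int\psi(w,|f|)$. By Theorem \ref{thm:nec}, it suffices to show that $\psi\in\Psi_{p,r}\cap\Psi_{s,q}$. The cases $w'/w=0$ and $w'/w=\infty$ of the defining inequality are trivial. So we must check that $\lambda^aR^{b-1}$ is at most $d_{p,r}(\lambda,R)$ and $d_{s,q}(\lambda,R)$ for $0<R<\infty$.

If $r<\infty$ and $\theta=\frac{a-1}{r-1}$, then $\lambda^aR^{b-1}=(\lambda R^{1/p-1})^{1-\theta}(\lambda^r)^\theta\le d_{p,r}(\lambda,R)$. If $r=\infty$, we may assume that $\lambda\le1$, and then $\lambda^aR^{b-1}\le\lambda R^{1/p-1}$.

If $s=0$, we may assume that $R\le1$, and then $\lambda^aR^{b-1}\le\max\{1,\lambda^q\}$. If $s>0$, the point $(1,\frac1p-1)$ is interior to the triangle with vertices $(s,0)$, $(1,\frac1s-1)$ and $(q,0)$. So is $(a,b-1)$ when $a$ is close to $1$. Then $\lambda^aR^{b-1}$ is a weighted geometric mean of $\lambda^s$, $\lambda R^{1/s-1}$ and $\lambda^q$.
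\end{proof}

From now on $a$ is fixed as in Lemma \ref{lem:invariant}.

\begin{lem}\label{lem:test}
Suppose that \eqref{Gamma} fails. For every $L\ge1$ there are an operator $T$ with $\|T\|_{p,q}\le1$ and a nonzero function $f$, supported on finitely many atoms, such that $[Tf]\ge L^{1-1/a}[f]$.
\end{lem}
\begin{proof}
Since $\gamma_q>\gamma$, we can choose $\delta\in(0,1)$ with $(L+1)\delta^{\gamma_q-\gamma}\le1$. As \eqref{Gamma} fails, there are an atom $j$ and a finite set $\Delta_j$ of atoms of mass at most $\delta m_j$ such that
$$L\le S:=\sum_{i\in\Delta_j}(m_i/m_j)^\gamma\le L+1.$$
Then $\sum_{i\in\Delta_j}(m_i/m_j)^{\gamma_q}\le1$. By Lemma \ref{lem:merge}, the rank one operator $T=V_\Delta$ is a contraction on $(L_p,L_q)$. Let $f=\sum_{i\in\Delta_j}(m_i/m_j)^{\gamma-1/p}\chi_i$. Then $Tf=S\chi_j$, so $[Tf]^a=S^am_j^b$. Since $a(\gamma-\frac1p)+b=\gamma$, we also have $[f]^a=Sm_j^b$.
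\end{proof}

\begin{proof}[Proof of {\rm (ii)}$\Rightarrow${\rm (i)} in Theorem \ref{thm:factor}]
Let $p<1<q$. By (ii) and Lemma \ref{lem:invariant}, $[Tf]\le C'[f]$ for all contractions $T$ on $(L_p,L_q)$ and all $f\in L_p+L_q$, with a single constant $C'$. By Lemma \ref{lem:test}, \eqref{Gamma} holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:AC}]
The inclusion $\subset$ in \eqref{AC} always holds, by Corollary \ref{cor:Lt}. Let $E$ belong to the right-hand side. Splitting functions at height $1$, we see that
$$L_p\cap L_q\subset(L_s\cap L_q)+(L_p\cap L_r)\subset E\subset(L_s+L_q)\cap(L_p+L_r)\subset L_p+L_q.$$
Under condition (i) of Theorem \ref{thm:factor}, every contraction on $(L_p,L_q)$ maps $E$ into $E$. By Lemma \ref{lem:cont}(i), $E\in\Int(L_p,L_q)$. This proves (a) and the sufficiency in (c).

Now let $p<1<q$. Suppose that \eqref{Gamma} fails and that all atoms have mass at least $m_0>0$. Let
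$$E=\{f\in L_p+L_q:[f]<\infty\},\qquad\|f\|_E=[f]+\|f\|_{L_p+L_q}.$$
This is a quasi-Banach function space. Since $b>1$, we have $[f]\le\|f\|_{a/b}$. Since $p\le a/b\le q$, it follows that $L_p\cap L_q\subset E$. By Corollary \ref{cor:Lt} and Lemma \ref{lem:invariant}, $E$ belongs to $\Int(L_s,L_q)\cap\Int(L_p,L_r)$.

If $f$ is supported on atoms, then $a\le q$ and $b/a\ge1/q$ give
$$\|f\|_{L_p+L_q}\le\|f\|_q\le\Big(\sum_i|f_i|^am_i^{a/q}\Big)^{1/a}\le m_0^{1/q-b/a}[f].$$
So the contractions in Lemma \ref{lem:test} have arbitrarily large norms on $E$. By \eqref{intconst}, $E\notin\Int(L_p,L_q)$. This completes the proof of (c).

Finally, let $m(\{n\})=n$. For every $\delta>0$, the sum $\sum_{i\le\delta j}(i/j)^\gamma$ tends to infinity with $j$. So \eqref{Gamma} fails, and (b) follows. The Hilbert space mentioned in the introduction is the case $s=0$, $p=\frac12$, $q=a=b=2$, $r=\infty$.
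\end{proof}

\end{document}
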